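\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{setup}[theorem]{}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\SE}{\mathcal{E}}
\newcommand{\SG}{\mathcal{G}}
\newcommand{\alb}{\operatorname{alb}}
\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
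\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title[Automorphisms without periodic points]
{Automorphisms of projective manifolds which have no periodic points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be an automorphism of a complex projective manifold $X$ of any dimension. We construct a canonical quotient of $(X,f)$, a family of abelian varieties on whose generic member an iterate of $f$ is wild, and prove that $f$ has a periodic point if and only if this quotient has one. So the absence of periodic points is always caused by a quotient of zero entropy. If $f$ has a Zariski dense orbit, then it has a periodic point on $X$ as soon as it has one on the Albanese variety. These results use the recent theorems on good minimal models and generalised abundance. Independently, and in every characteristic, we show that if $f$ is semisimple on the N\'eron--Severi group, then the translation part of $f$ on the Albanese variety comes from an algebraic group which acts on $X$ and commutes with an iterate of $f$.
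\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The base field is $\C$, except where an algebraically closed field $k$ of arbitrary characteristic is specified. Let $f$ be an automorphism of a smooth projective variety $X$. A point, a subvariety or a rational function is {\it periodic} if some positive power of $f$ preserves it. Following Reichstein, Rogalski and J.~J.~Zhang \cite{RRZ}, we call $f$ {\it wild} if $X$ is its only periodic subvariety. They conjectured that only abelian varieties carry wild automorphisms, and proved this for curves and surfaces. Oguiso and D.-Q.~Zhang \cite{OZ} proved it for threefolds other than Calabi--Yau threefolds. They also singled out the weaker conjecture that wild automorphisms have zero entropy. See \cite{CP, JW} for the analytic setting.

The entropy estimates in \cite[\S 6]{OZ} come from a much weaker property than wildness, namely that there is no periodic {\it point}. In this paper we determine where this property comes from, in all dimensions. The general existence theorems known to us assume either the non-vanishing of an Euler characteristic or some hyperbolicity: periodic points are dense for amplified maps (Fakhruddin \cite{Fa}) and for cohomologically hyperbolic maps (Xie \cite{Xie}). We make neither assumption.

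The periodic rational functions form a subfield $K\subseteq\C(X)$. It is finitely generated, hence fixed pointwise by an iterate of $f$, and it is algebraically closed in $\C(X)$. After an equivariant blow-up, $K$ defines a fibration of $X$ with smooth generic fibre $X_K$. Let $U(X_K)$ be the largest quotient of the Albanese torsor of $X_K$ on which an iterate of $f$ has unipotent linear part. We will see that $X_K\to U(X_K)$ is surjective, and that the function field of $U(X_K)$ has a smooth projective model $W$ over $\C$ on which $f$ acts biregularly. We call $X\dashrightarrow W$ the {\it wild quotient} of $(X,f)$.

\begin{theorem}\label{ThA}
Let $f$ be an automorphism of a smooth complex projective variety $X$, with wild quotient $W$. Then we have:
\begin{itemize}
\item[(1)] An iterate of $f$ is a wild automorphism of the abelian variety $U(X_K)_{\overline K}$, and $f$ has zero entropy on $W$.
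\item[(2)] $f$ has a periodic point on $X$ if and only if it has a periodic point on $W$.
\end{itemize}
\end{theorem}

We call $f$ {\it semisimple} if $f^*$ is diagonalizable on the space $N^1(X)_{\C}$ of numerical divisor classes. We call $f$ {\it primitive} if there is no equivariant dominant rational map $X\dashrightarrow Y$ with $0<\dim Y<\dim X$.

\begin{corollary}\label{CorA}
Let $f$ be an automorphism of a smooth complex projective variety $X$.
\begin{itemize}
\item[(1)] Suppose that $f$ has a Zariski dense orbit, or that $f$ is semisimple. Then $f$ has a periodic point on $X$ if and only if it has one on $\Alb(X)$.
\item[(2)] If $f$ is primitive, then it has a periodic point, unless it is a translation of a simple abelian variety.
\end{itemize}
\end{corollary}

For instance, an automorphism of a simply connected projective manifold which has a Zariski dense orbit also has a finite orbit. The hypothesis in (1) cannot be dropped, even for Calabi--Yau threefolds (Example \ref{Schoen}).

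For semisimple automorphisms, the obstruction on the Albanese variety can be split off on $X$ itself.

\begin{theorem}\label{ThB}
Let $f$ be a semisimple automorphism of a smooth projective variety $X$ over an algebraically closed field $k$ of any characteristic. Then there are an integer $m\ge1$, a connected commutative algebraic group $G\subseteq\Aut(X)$ and a decomposition
$$f^m=g\circ h,\qquad g\in G(k),\quad h\in\Aut(X),$$
such that $h$ commutes with $G$ and fixes a point of $\Alb(X)$.
\end{theorem}

By Corollary \ref{CorA} (1), when $k=\C$ we can enlarge $m$ so that $h$ fixes a point of $X$.

\begin{remark}
(1) Theorem \ref{ThA} and Corollary \ref{CorA} rely on two results which are so far available only as preprints. They are stated in Theorem \ref{Ab}, and a reader may regard them as hypotheses. Theorem \ref{ThB} does not use them.

(2) We do not prove the conjecture of \cite{RRZ} in general. What our results give towards it is recorded in Section \ref{sect_wild}.
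\end{remark}

The reduction of Theorem \ref{ThA} to rationally connected, abelian and Calabi--Yau pieces follows the method of Nakayama and Zhang \cite{NZ}. The difficult pieces are the Calabi--Yau varieties of odd dimension, whose holomorphic Euler characteristic vanishes. In positive entropy we treat them by Proposition \ref{forms}, which extends to all dimensions the Hodge-theoretic argument of \cite[Lemma 6.1]{OZ}. The key to Theorem \ref{ThB} is Proposition \ref{slope}, which bounds the slopes of direct images by means of an invariant ideal sheaf. From there we obtain the group $G$ through numerically flat direct images, as is done for varieties with nef anticanonical class (cf.~\cite{Cao, YZ}).

\section{Preliminary results on periodic points}

The existence of a periodic point is unchanged when $f$ is replaced by an iterate, and we do so freely. Let $L$ be a function field over $\C$ with a $\C$-automorphism $f$. A {\it model} of $L$ is a projective variety with function field $L$ on which $f$ is biregular. By functorial resolution of singularities, every model is dominated by a smooth one. Applied to graphs, it also resolves equivariant rational maps between models.

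\begin{lemma}\label{model} (cf.~\cite{NZ})
Suppose that $L$ has a model $X$. Then every subfield $L'\supseteq\C$ with $f(L')=L'$ has a model. So does every finite extension of $L$ to which $f$ extends.
\end{lemma}

\begin{proof}
For a finite extension, take the normalization of $X$. A subfield defines a rational map $X\dashrightarrow Y$. Sending a general point of $Y$ to the closure of its fibre gives a generically injective map to the Hilbert scheme of $X$. The closure of the image is projective, birational to $Y$, and stable under the action of $f$ on the Hilbert scheme.
\end{proof}

We use the holomorphic Lefschetz formula in the following form (\cite{AB}; see \cite[\S 6]{Il} for complexes).

\begin{proposition}\label{Lef}
Let $f$ be an automorphism of a smooth projective variety $X$. Let $\SG$ be a bounded complex of coherent sheaves with a morphism $f^*\SG\to\SG$ in the derived category. If $f$ fixes no point of the support of $\SG$, then the alternating trace of $f$ on $H^*(X,\SG)$ is zero.
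\end{proposition}

Indeed, this trace is a sum of local terms along the fixed locus, and $\SG$ is acyclic near that locus. Suppose that $f$ has no periodic point, and apply the proposition to $\Omega_X^p$ and all positive powers of $f$. As in \cite[Proposition 2.16]{OZ}, we get for each $p$:
\begin{equation}\label{cancel}
f^* \text{ has the same eigenvalues on } \bigoplus_{q\text{ even}}H^{p,q}(X)\text{ and on }\bigoplus_{q\text{ odd}}H^{p,q}(X),
\end{equation}
with multiplicities. In particular $\chi(\OO_X)=0$.

\begin{lemma}\label{RC}
Let $\varphi:X\to Y$ be an equivariant surjective morphism of smooth projective varieties whose general fibre is rationally connected (possibly a point). Then every fixed point $y\in Y$ is the image of a fixed point of $X$.
\end{lemma}

\begin{proof}
We have $R\varphi_*\OO_X=\OO_Y$ by \cite[Theorem 7.1]{Ko}. The complex $\SG=L\varphi^*\C(y)$ is equivariant and is supported on $\varphi^{-1}(y)$. By the projection formula, $R\Gamma(X,\SG)=\C$ with the trivial action. Now apply Proposition \ref{Lef}.
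\end{proof}

Thus, if one smooth model of $L$ has a periodic point, then all smooth models have one, and therefore all models have one. In this case we say that $L$ {\it has property} (P). Property (P) passes to $f$-stable subfields.

\begin{lemma}\label{finite}
Let $L$ have a model, and let $L'$ be a finite extension to which $f$ extends. Then $L'$ has {\rm (P)} if and only if $L$ does.
\end{lemma}

\begin{proof}
Suppose that $L$ has (P). Since $f$ extends to the Galois closure, we may assume that $L'/L$ is Galois. Its group $\Gamma$ is normalized by $f$. Normalization and functorial resolution give a smooth model $X'$ of $L'$ on which $\Gamma$ acts. Then $X'/\Gamma$ is a model of $L$, so it has a periodic point. The finitely many points of $X'$ above it are periodic.
\end{proof}

\section{Preliminary results in positive entropy}

The aim of this section is the following.

\begin{proposition}\label{forms}
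Let $Z$ be a smooth projective variety of dimension $d$. Let $f$ be an automorphism of positive entropy with no periodic point. Then $H^0(Z,\Omega_Z^r)\ne0$ for some odd $r<d$.
\end{proposition}

We argue by induction on an abstract version of the cohomology of $Z$. A {\it Lefschetz module} of weight $n$ consists of the following data.
\begin{itemize}
\item A finite-dimensional real vector space $M$ with a bigrading $M_{\C}=\bigoplus M^{p,q}$ such that $\overline{M^{p,q}}=M^{q,p}$.
\item A real bilinear form $Q$ which pairs $M^{p,q}$ perfectly with $M^{n-p,n-q}$.
\item A real vector space $E\subseteq\End(M)$ of commuting self-adjoint operators of bidegree $(1,1)$.
\item A non-empty open convex cone $C\subseteq E$ whose elements satisfy the hard Lefschetz theorem and the Hodge--Riemann relations, in the form which holds for K\"ahler classes on an $n$-fold.
\end{itemize}
Let $R=\bigoplus R^i\subseteq\End(M)$ be the graded algebra generated by $R^1=E$. An {\it automorphism with multiplier} $\kappa>0$ is a bigraded real automorphism $f$ of $M$ such that $Q(fx,fy)=\kappa Q(x,y)$ and $fCf^{-1}=C$. It acts on $R$ by conjugation.

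\begin{theorem}\label{CK} (cf.~\cite{Sch, CK, CKS})
Let $M$ be a Lefschetz module.
\begin{itemize}
\item[(1)] The closure $\overline C$ contains no line.
\item[(2)] Let $D\in\overline C$, and let
$$\operatorname{Gr}M=\bigoplus_{j\ge0}\ \bigoplus_{s=0}^{j}D^sP_j$$
be the primitive decomposition for the monodromy filtration of $D$. Then $P_j$, with the form $\pm Q(\cdot,D^j\cdot)$ and the images of $E$ and $C$, is a Lefschetz module of weight $n-j$.
\end{itemize}
\end{theorem}

We recall how to read this from the references. An element $\omega\in C$ and finitely many elements of $\overline C$ generate a nilpotent orbit \cite{CKS}. By \cite[Theorem 3.3]{CK}, the monodromy filtration is constant on the positive linear combinations of any subset of the generators. Applied to $D$ and $-D$, this gives (1). For (2), apply \cite[Theorem 6.16]{Sch} first to $D$ and then to $\omega$. This shows that $\omega$ polarizes a mixed Hodge structure on $P_j$. Its weight filtration is induced by the grading of $M$, again by \cite[Theorem 3.3]{CK}.

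The next lemma is an inequality in the spirit of Dinh's bound \cite{Di} for the spectral radius on $H^{p,q}$. What we need from it is the case of equality. Successive nef eigenclasses are used as in \cite{DS}.

\begin{lemma}\label{eigen}
Let $f$ be an automorphism with multiplier $\kappa$ of a Lefschetz module $M$, and let $z$ be an eigenvalue of $f$ on $M^{p,q}$. Then there are $i\ge0$, an eigenvalue $u$ of $f$ on $R^i$, and an eigenvalue $u'$ of $f$ on $R$, such that
$$|z|^2\le\kappa\,|u/u'|,$$
and such that $M^{p-i,q-i}\ne0$ if equality holds.
\end{lemma}

\begin{proof}
We use induction on $\dim M$. Suppose first that all eigenvalues of $f$ on $E$ have modulus one. Let $f_h$ be the operator which acts by $|w|$ on the generalized $w$-eigenspace of $f$, for each $w$. Then $f_h$ commutes with $E$, preserves the bigrading and multiplies $Q$ by $\kappa$. So it multiplies by $\kappa$ the positive definite Hermitian form attached to an element of $C$. Hence $|z|^2=\kappa$, and we take $i=0$ and $u=u'=1$.

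Otherwise, apply the Perron--Frobenius theorem on $\overline C$ to $f$ or to $f^{-1}$. We get $0\ne D\in\overline C$ with $fDf^{-1}=\mu D$, where $\mu>0$ and $\mu\ne1$. Then $f$ acts on each $P_j$ with multiplier $\kappa\mu^{-j}$, and $\dim P_j<\dim M$. For some $0\le s\le j$, the number $\mu^{-s}z$ is an eigenvalue on $P_j^{p-s,q-s}$. Let $i_1,v,v'$ be given for this eigenvalue by the induction hypothesis. Thus
$$|z|^2\le\kappa\,\mu^{2s-j}|v/v'|,$$
and equality implies $P_j^{p-s-i_1,\,q-s-i_1}\ne0$, hence $M^{p-s-i_1,\,q-s-i_1}\ne0$.

Since $D^j$ is injective on $P_j$, the algebra attached to $P_j$ is a quotient of $R/\operatorname{Ann}(D^j)\cong D^jR$. So each of its eigenvalues $w$ in degree $e$ gives the eigenvalues $w$ on $R^e$ and $\mu^jw$ on $R^{e+j}$. If $\mu>1$, take
$$(i,u,u')=(i_1+j,\ \mu^jv,\ v').$$
The inequality holds because $\mu^{2s-j}\le\mu^j$, and equality forces $s=j$. If $\mu<1$, take $(i,u,u')=(i_1,v,\mu^jv')$. The inequality holds because $\mu^{2s-j}\le\mu^{-j}$, and equality forces $s=0$. In both cases equality gives $i=s+i_1$ and equality for $P_j$, as required.
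\end{proof}

\begin{setup}
{\bf Proof of Proposition \ref{forms}.}
Let $d_i$ be the spectral radius of $f^*$ on $H^{i,i}(Z)$, and put $\lambda=\max_i d_i>1$. Let $a$ be the least index with $d_a=\lambda$. Then $a\ge1$. By \eqref{cancel}, $f^*$ has an eigenvalue $z$ of modulus $\lambda$ on some $H^{a,q}(Z)$ with $q-a$ odd.

Apply Lemma \ref{eigen} to $M=H^*(Z,\R)$ and the K\"ahler cone. Here $\kappa=1$ and $R^i\subseteq H^{i,i}(Z)$. So $|u|\le\lambda$, and $|u'|\ge\lambda^{-1}$ by Poincar\'e duality. Thus
$$\lambda^2=|z|^2\le|u/u'|\le\lambda^2.$$
Hence $|u|=\lambda$, which gives $i\ge a$. Also $H^{a-i,q-i}(Z)\ne0$, which gives $i\le a$. Therefore $H^{0,q-a}(Z)\ne0$, and $r=q-a$ is odd and less than $d$. \qed
\end{setup}

\section{Proof of Theorem \ref{ThA} when $K=\C$}

Here are the two recent results mentioned in the introduction.

\begin{theorem}\label{Ab}
Let $(Y,\Delta)$ be a complex projective klt pair with rational boundary such that $K_Y+\Delta$ is pseudo-effective.
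\begin{itemize}
\item[(1)] (\cite{OAI1}; see also \cite{LA}) $(Y,\Delta)$ has a good minimal model.
\item[(2)] (\cite{OAI2}) If $L$ is a nef $\Q$-Cartier divisor and $K_Y+\Delta+L$ is nef, then $K_Y+\Delta+L$ is numerically equivalent to a semi-ample $\Q$-divisor.
\end{itemize}
\end{theorem}

By \cite{LT, TX}, the existence of minimal models implies the following. If $Y$ is smooth, $L$ is a nef $\Q$-divisor and $K_Y+L$ is pseudo-effective, then some $(K_Y+L)$-minimal model program terminates.

We also need a theorem of Lo Bianco \cite{LB}. Let $Z\dashrightarrow B$ be an equivariant rational fibration of projective manifolds with $\kappa(Z)\ge0$. If the induced map of $B$ is an automorphism preserving a big line bundle, then it has finite order.

\begin{lemma}\label{zero}
Let $Z$ be a smooth projective variety of dimension $d>0$ with $\kappa(Z)\ge0$ and $q(Z)=0$. Then every automorphism $f$ of zero entropy has a non-constant periodic rational function.
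\end{lemma}

\begin{proof}
The group $\Aut^0(Z)$ is trivial, because $Z$ is not uniruled and $q(Z)=0$. So, if $f^*$ has finite order on $N^1(Z)$, then $f$ has finite order by the Fujiki--Lieberman theorem \cite[Proposition 2.3]{OZ}, and we are done. Otherwise, after iteration, there is a nef Cartier divisor $L\not\equiv0$ with $f^*L\sim L$, by \cite[Lemma 7.6]{OZ}.

Fix an integer $t>2d$ and run a terminating $(K_Z+tL)$-minimal model program. By the bound on the length of extremal rays, each step is $K$-negative and $L$-trivial, so $L$ stays nef and Cartier. We reach a klt variety $Z'$ on which $K_{Z'}$ is pseudo-effective, and $L'$ and $K_{Z'}+tL'$ are nef. The last divisor is not numerically trivial. By Theorem \ref{Ab} (2) and $q(Z)=0$, we get $\kappa(Z,K_Z+tL)\ge1$.

Now $f$ acts linearly on the sections of multiples of $K_Z+tL$. So it acts on the base of their Iitaka fibration and preserves an ample line bundle there. Lo Bianco's theorem, applied to an equivariant resolution of the base, shows that this action has finite order.
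\end{proof}

\begin{proposition}\label{structure}
Let $f$ be an automorphism of a smooth projective variety $X$ whose periodic rational functions are constant. Then $X\to U(X)$ is surjective and $f$ is wild on $U(X)$. After iteration, there are equivariant dominant rational maps of smooth models
$$X\dashrightarrow Y\dashleftarrow\widetilde Y\dashrightarrow A_u\times Z$$
with the following properties.
\begin{itemize}
\item[(1)] The first map has rationally connected general fibres, and the other two are generically finite.
\item[(2)] $f$ acts diagonally on $A_u\times Z$, and it has a periodic point on $Z$.
\item[(3)] $A_u$ is an abelian variety with an equivariant finite surjective morphism to $U(X)$.
\end{itemize}
\end{proposition}

\begin{proof}
{\it Step 1: a product decomposition.}
Let $Y$ be a smooth model of the maximal rationally connected quotient of $X$ (Lemma \ref{model}). Then $\Alb(X)=\Alb(Y)$, and $K_Y$ is pseudo-effective \cite{GHS, BDPP}. So $Y$ has a good minimal model $Y_0$. The action on the base of the Iitaka fibration has finite order \cite[Theorem 14.10]{Ue}, so that base is a point. Thus $Y_0$ is terminal, $K_{Y_0}\sim_{\Q}0$, and $f$ is an isomorphism in codimension one on $Y_0$.

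By \cite{HP}, there is a finite cover, \'etale in codimension one,
$$\widetilde Y_0=A\times Y_1\times\dots\times Y_r\longrightarrow Y_0.$$
Here $A$ is an abelian variety, and each $Y_i$ is an irreducible Calabi--Yau or irreducible symplectic variety with canonical singularities. The fundamental group of the smooth locus of $Y_0$ is finitely generated, so it has finitely many subgroups of each index. Hence an iterate of $f$ lifts to an isomorphism in codimension one of $\widetilde Y_0$. Let $\widetilde Y$ be a smooth model of $\C(\widetilde Y_0)$. Its periodic functions are constant, since their minimal polynomials over $\C(Y)$ have periodic coefficients.

The tangent sheaf of $Y_i$ is stable of slope zero and rank at least two \cite{GGK}. It is therefore simple, and neither it nor its dual has a non-zero section. It follows that
$$\End(T_{\widetilde Y_0})=\End(T_A)\times\C^r.$$
An iterate of $f$ fixes the central idempotents of this algebra. So it preserves the tangent sheaves of the fibres of all the projections, and it is a product of birational maps of the factors. On $A$ it is an automorphism. Let $Z_i$ be a smooth model of $\C(Y_i)$.

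\smallskip
{\it Step 2: each $Z_i$ has a periodic point.}
The holomorphic forms on $Z_i$ are the reflexive forms on $Y_i$ \cite{GKKP}. If $\dim Y_i$ is even, these all have even degree. Then $\chi(\OO_{Z_i})>0$, and \eqref{cancel} gives a periodic point. If $\dim Y_i$ is odd, they occur only in degrees $0$ and $\dim Y_i$. Then $f$ has positive entropy on $Z_i$ by Lemma \ref{zero}, and Proposition \ref{forms} gives a periodic point.

\smallskip
{\it Step 3: the abelian factor.}
Let $\ell$ be the linear part of $f$ on $A$. After iteration, no eigenvalue of $\ell$ is a root of unity other than $1$. There is an equivariant isogeny $A\to A_u\times A_h$ such that $\ell-1$ is nilpotent on $A_u$ and surjective on $A_h$. So $f$ fixes a point of $A_h$, and $Z=A_h\times\prod Z_i$ satisfies (1) and (2).

Write $f(x)=\ell x+a$ on $A_u$. On $\overline A=A_u/\Ima(\ell-1)$, the map $f$ is the translation by the image $\overline a$ of $a$. Since periodic functions are constant, $\Z\overline a$ is dense in $\overline A$. So $f$ is wild on $A_u$, by \cite[Theorem 7.2]{RRZ}.

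We have $\Alb(\widetilde Y)=A$. So $\widetilde Y\dashrightarrow Y$ induces an equivariant surjection $A_u\to U(Y)=U(X)$. In particular $X\to U(X)$ is surjective, and $f$ is wild on $U(X)$.

It remains to show that $A_u\to U(Y)$ is finite. Let $n$ be the degree of $\widetilde Y$ over $Y$. Summing the map $\widetilde Y\to A_u$ over the general fibres gives a map $v:Y\to A_u$ with $v\circ f=\ell v+na$. It factors through $U(Y)$. Let $\varphi$ be the linear part of the composite $A_u\to U(Y)\to A_u$. Then $\varphi$ commutes with $\ell$, and the induced endomorphism of $\overline A$ sends $\overline a$ to $n\overline a$. By density, $\varphi-n$ maps $A_u$ into $\Ima(\ell-1)$. Hence $(\varphi-n)^j$ maps $A_u$ into $\Ima(\ell-1)^j$, and $\varphi-n$ is nilpotent. So $\varphi$ is an isogeny, which proves (3).
\end{proof}

When $K=\C$, we may take $W=U(X)$. Theorem \ref{ThA} then follows from Proposition \ref{structure} and Lemmas \ref{RC} and \ref{finite}.

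\section{Proof of Theorem \ref{ThA} in general, and of Corollary \ref{CorA}}

\begin{setup}
{\bf Proof of Theorem \ref{ThA}.}
We may assume that $f$ fixes $K$ pointwise. For a finite extension $K'/K$, the periodic elements of the field $\C(X)\otimes_KK'$ are those of $K'$. So the periodic functions on $X_{\overline K}$ are constant. Since $\overline K\cong\C$ as abstract fields, Proposition \ref{structure} applies to $X_{\overline K}$.

Hence $X_K\to U(X_K)$ is surjective, and $W$ exists by Lemma \ref{model}. The map $f$ is the identity on the base of the fibration of $W$ defined by $K$, and it is unipotent on the abelian fibres. So it has zero entropy on $W$, by the product formula \cite{DN}. This proves (1).

For (2), choose a finite extension $K'/K$ over which all the varieties and maps of Proposition \ref{structure} are defined. Regard their function fields as function fields over $\C$. By Lemma \ref{model}, they all have models. Lemmas \ref{RC} and \ref{finite} give
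\begin{align*}
\C(X)\text{ has (P)}&\iff K'(A_u\times Z)\text{ has (P)},\\
\C(W)\text{ has (P)}&\iff K'(A_u)\text{ has (P)}.
\end{align*}
So it is enough to show that (P) for $K'(A_u)$ implies (P) for $K'(A_u\times Z)$. Note that the given periodic point may lie in a degenerate fibre.

Take smooth models $\mathcal A$ and $\mathcal Z$ of $K'(A_u)$ and $K'(Z)$, with morphisms to a smooth model $B$ of $K'$. The geometric generic fibre of $\mathcal Z\to B$ is a smooth model of the function field of $Z$, so it has a periodic point. After iteration, the closure of this point is a subvariety $S\subseteq\mathcal Z$ which is fixed pointwise and is generically finite over $B$.

Let $\mathcal X$ be the component of $\mathcal A\times_B\mathcal Z$ which dominates $B$. It is smooth over the generic point of $B$. The component of $\mathcal A\times_BS$ which dominates $B$ is therefore an invariant subvariety meeting the smooth locus of $\mathcal X$. Its strict transform in the functorial resolution $\mathcal X'$ of $\mathcal X$ is a model of a finite extension of $K'(A_u)$. By Lemma \ref{finite}, it contains a periodic point. Since $\mathcal X'$ is a smooth model of $K'(A_u\times Z)$, this proves (2). \qed
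\end{setup}

\begin{setup}
{\bf Proof of Corollary \ref{CorA}.}
(1) One implication is clear. Suppose that $f$ has a periodic point on $\Alb(X)$. If $f$ has a Zariski dense orbit, then $K=\C$ and $W=U(X)$ is a quotient of $\Alb(X)$. So Theorem \ref{ThA} applies.

Now let $f$ be semisimple. Take a smooth model $X'$ dominating both $X$ and $W$. The space $N^1(X')$ is spanned by $N^1(X)$ and finitely many exceptional divisors, which $f$ permutes. So $f$ is semisimple on $X'$, and hence on $W$. As it has zero entropy on $W$, it has finite order on $N^1(W)$. By the Fujiki--Lieberman theorem, an iterate of $f$ generates a dense subgroup of a connected commutative group $G\subseteq\Aut^0(W)$.

The group $G$ acts on $\Alb(W)$ by translations, and $f$ has a periodic point there. So this action is trivial, and $G$ is affine by the Nishi--Matsumura theorem. By Borel's theorem, $G$ fixes a point of $W$. Theorem \ref{ThA} applies again.

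(2) Let $f$ be primitive with no periodic point. Then $K\ne\C(X)$, so $K=\C$. By Theorem \ref{ThA}, $\dim U(X)>0$, so $X\to U(X)$ is generically finite. The image of its non-\'etale locus is a proper invariant closed subset, hence empty. So $X$ is an abelian variety, and a power $\ell^m$ of the linear part $\ell$ of $f$ is unipotent.

The quotient $X/\Ima(\ell^m-1)$ is equivariant and of positive dimension, so $\ell^m=1$. Thus $f^m$ is the translation by a point which generates a dense subgroup. That point is fixed by $\ell$, so $\ell=1$. Finally, primitivity forces $X$ to be simple. \qed
\end{setup}

\section{Preliminary results on automorphisms over a translation}

In this section and the next, $k$ is algebraically closed of any characteristic. Fix an abelian variety $A$ of dimension $e>0$, a symmetric ample class $\Theta$ on $A$, and a point $a\in A(k)$ which generates a dense subgroup. The positive multiples of $a$ then also generate dense subgroups. We write $t_a$ for the translation by $a$, and $\deg M=M\cdot\Theta^{e-1}$.

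A {\it system over $A$} is a projective scheme $Y$ with an automorphism $f$ and a morphism $\pi:Y\to A$ such that $\pi\circ f=t_a\circ\pi$. Every periodic subvariety of $Y$ maps onto $A$. Also $\pi$ is flat, because the image of its non-flat locus is a proper invariant closed subset. A subspace $V\subseteq\Pic(Y)_{\Q}$ is {\it admissible} if it is finite-dimensional and $f^*$-stable, $f^*$ is semisimple on it, and it contains a $\pi$-ample class. It is essential that $V$ lies in the Picard group and not in its numerical quotient.

\begin{lemma}\label{flux}
Let $S$ be a finite-dimensional $\Q$-vector space with a semisimple automorphism. Let $S\to\Pic(A)_{\Q}$ be a linear map which intertwines this automorphism with $t_a^*$. Then its image is numerically trivial.
\end{lemma}

\begin{proof}
We have $(t_a^*-1)^2=0$ on $\Pic(A)$. So $t_a^*$ fixes every class $M$ in the image. After multiplying $M$ by an integer, the homomorphism $x\mapsto t_x^*M-M$ vanishes on $\Z a$, hence on $A$.
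\end{proof}

\begin{proposition}\label{slope}
Let $Y$ be a system over $A$, and let $V$ be admissible. Let $L$ be a line bundle on $Y$ with class in $V$, and let $M$ be a line bundle on $A$. If $H^0(Y,L\otimes\pi^*M^{-1})\ne0$, then $\deg M\le0$.
\end{proposition}

\begin{proof}
{\it Step 1: we may assume that $Y$ is integral.}
After iteration, $\OO_Y$ has a finite invariant filtration whose quotients are torsion-free sheaves on invariant subvarieties. Indeed, take an associated subvariety of least dimension. It is periodic, and the sections killed by its ideal form such a sheaf. Pass to the quotient and repeat; the process stops by noetherianity.

For one of these quotients $\SG$, the sheaf $\SG\otimes L\otimes\pi^*M^{-1}$ has a non-zero section. Let $Y_1$ be the reduced component of $\PP(\SG)$ which dominates the support of $\SG$. Then $\OO(1)\otimes L\otimes\pi^*M^{-1}$ has a non-zero section on $Y_1$. Since $\OO(1)$ is invariant and relatively ample, it spans an admissible space together with the pullback of $V$. We replace $Y$ by $Y_1$.

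\smallskip
{\it Step 2: averaging.}
Choose $H_0\in V$ such that $H=H_0+\pi^*\Theta$ is ample, and fix a rational $\delta>0$. Write $V_{\R}=V_+\oplus V_0\oplus V_-$, according as the eigenvalues have modulus $>1$, $=1$ or $<1$. By semisimplicity, $f^*$ preserves a norm on $V_0$. Let $L^0\in V$ be the component of $L$ in the fixed subspace of $f^*$. The $V_0$-component of
$$L_N=\frac1N\sum_{j=0}^{N-1}(f^j)^*L$$
tends to $L^0$. Write $(f^j)^*L_N-L^0=v_j^++v_j^0+v_j^-$. We fix $N$ so large that $\delta H-v_j^0$ is ample for all $j\in\Z$. By hypothesis, there are an integer $m>0$ and an effective Cartier divisor $D$ with $D\equiv m(L_N-\pi^*M)$.

\smallskip
{\it Step 3: an invariant ideal.}
The ideal sheaf
$$\mathfrak a=\sum_{j\in\Z}\OO_Y(-(f^j)^*D)$$
is non-zero and invariant. It is already the sum over a finite set $J\subset\Z$. Let $Y'\to Y$ be its blow-up, with $\mathfrak a\OO_{Y'}=\OO_{Y'}(-E)$. Then $f$ lifts to $Y'$ and $f^*E=E$. We omit pullbacks to $Y'$ from the notation. The divisors $(f^j)^*D-E$, $j\in J$, are effective and have no common point. So every curve in $Y'$ has non-negative degree on at least one of the classes
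\begin{equation}\label{classes}
(f^j)^*L_N-\pi^*M-E/m,\qquad j\in J.
\end{equation}

As $s\to\infty$, the classes $(f^{-s})^*v_j^+$ and $(f^s)^*v_j^-$ tend to zero. Fix $s$ so large that $\delta(f^s)^*H-v_j^+$ and $\delta(f^{-s})^*H-v_j^-$ are ample for all $j\in J$. Then
$$L^0+\delta\big(H+(f^s)^*H+(f^{-s})^*H\big)-\pi^*M-E/m$$
exceeds each class in \eqref{classes} by a nef class. So it is nef. Adding $\delta H$, we get a nef class
$$\Lambda\equiv\gamma+\pi^*(4\delta\Theta-M),\qquad \gamma\in V':=V+\Q E\subseteq\Pic(Y')_{\Q}.$$

\smallskip
{\it Step 4: conclusion.}
Put $n=\dim Y-e$, and let $c$ be the degree of $\gamma^n$ on the generic fibre of $Y'\to A$. Since $\Lambda-\delta H$ is nef, $c>0$. The action of $f^*$ on $V'$ is semisimple. So Lemma \ref{flux} applies to the map $\Sym^{n+1}V'\to\Pic(A)_{\Q}$ given by intersection and push-forward. It gives $\gamma^{n+1}\cdot\pi^*\Theta^{e-1}=0$. Hence
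$$0\le\Lambda^{n+1}\cdot\pi^*\Theta^{e-1}=(n+1)\,c\,(4\delta\,\Theta^e-\deg M).$$
Thus $\deg M\le4\delta\,\Theta^e$ for every rational $\delta>0$.
\end{proof}

Recall that a vector bundle on $A$ is {\it homogeneous} if it is isomorphic to all its translates. A strongly $\Theta$-semistable bundle with $\ch_1\cdot\Theta^{e-1}=\ch_2\cdot\Theta^{e-2}=0$ is numerically flat \cite[Proposition 5.1]{La1}. Numerically flat bundles on abelian varieties are homogeneous (\cite{MN}, \cite[\S 6]{La2}).

\begin{proposition}\label{homog}
Let $X$ be a smooth variety which is a system over $A$, and let $V$ be admissible. Let $L$ be a line bundle with class in $V$ such that $R^i\pi_*L=0$ for all $i>0$. Then $\SE=\pi_*L$ is a homogeneous vector bundle.
\end{proposition}

\begin{proof}
Since $\pi$ is flat, $\SE$ is locally free and commutes with base change. By the Grothendieck--Riemann--Roch theorem,
$$\ch(\SE)=\pi_*\big(\exp(L)\operatorname{td}(X)\big).$$
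So each $\ch_i(\SE)$ lies in the image of an equivariant map from the semisimple module $\bigoplus_{j\le\dim X}\Sym^jV$ to the rational Chow group of $A$. Lemma \ref{flux} gives $\ch_1(\SE)\equiv0$.

Suppose that $e\ge2$. The Pontryagin product $z\mapsto z*\Theta^{e-1}$ commutes with translations and sends cycles of codimension two to divisors. So the same lemma gives
$$0=(\ch_2(\SE)*\Theta^{e-1})\cdot\Theta^{e-1}=\ch_2(\SE)\cdot(\Theta^{e-1}*\Theta^{e-1}).$$
The class $\Theta^{e-1}*\Theta^{e-1}$ is a positive multiple of $\Theta^{e-2}$ \cite{Be}. Hence $\ch_2(\SE)\cdot\Theta^{e-2}=0$.

In characteristic $p$, the multiplication $[p]$ factors through the Frobenius map. So strong semistability follows once $[m]^*\SE$ is semistable for all $m\ge1$. Suppose that $[m]^*\SE$ has a subsheaf of rank $r$ whose determinant $M$ has positive degree. Then there is a non-zero map $M\to([m]^*\SE)^{\otimes r}$.

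Let $Y\to A$ be the $r$-fold fibre power of the base change of $\pi$ by $[m]$. It is a system over $A$ for a point $a'$ with $ma'=a$, and $\Z a'$ is dense. The $r$ pullbacks of $V$ span an admissible space on $Y$. The tensor product of the $r$ pullbacks of $L$ has direct image $([m]^*\SE)^{\otimes r}$. This contradicts Proposition \ref{slope}.
\end{proof}

\section{Proof of Theorem \ref{ThB}}

Put $d=\dim X$, $N=N^1(X)_{\Q}$ and $P=\Pic^0(X)_{\rm red}$. Let $S^j$ be the space of homogeneous polynomials of degree $j$ on $N$. We regard $\Alb(X)$ as a torsor under the abelian variety $T$ dual to $P$. Let $\ell\in\Aut(T)$ be the linear part of $f$.

Intersection with $\alpha_1,\dots,\alpha_{d-1}\in N$, followed by the Albanese map on zero-cycles, defines an element of $\Hom(P,T)_{\Q}$. This gives an equivariant linear map
$$\theta:\Sym^{d-1}N\to\Hom(P,T)_{\Q}.$$
If $\alpha$ is very ample, then $\theta(\alpha^{d-1})$ is the composite $P\to J(C)\to T$ for a smooth complete intersection curve $C$. The first map has finite kernel, so this composite is a polarization of $P$, up to sign.

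\begin{lemma}\label{linear}
The automorphism $\ell$ is semisimple.
\end{lemma}

\begin{proof}
The map $\theta$ is also equivariant for the unipotent parts in the Jordan decompositions. On $N$ the unipotent part is trivial. So the dual of the unipotent part of $\ell$ preserves a polarization of $P$. By the positivity of the Rosati involution it is semisimple, hence trivial.
\end{proof}

Thus $T=\Ker(\ell-1)^0+\Ima(\ell-1)$, and the two summands have finite intersection. We can therefore choose $o\in\Alb(X)$ with
$$f(o)=o+b,\qquad b\in\Ker(\ell-1)^0.$$
After iteration, the closure of $\Z b$ is an abelian subvariety $T_b\subseteq T$. If $T_b=0$, the theorem holds with $G$ trivial. So we assume that $T_b\ne0$.

By Poincar\'e reducibility, there is a quotient $T\to A$ which kills $\Ima(\ell-1)$ and restricts to an isogeny $T_b\to A$. Let $a$ be the image of $b$. The induced map $\pi:X\to A$ makes $X$ a system over $A$.

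\begin{lemma}\label{admissible}
There is an admissible subspace of $\Pic(X)_{\Q}$.
\end{lemma}

\begin{proof}
We choose a linear section of $\Pic(X)_{\Q}\to N$ and correct it twice.

\smallskip
{\it Step 1.} In the category of abelian varieties up to isogeny, consider
$$\iota:S^1\otimes P\to S^d\otimes T,\qquad \iota(\psi)(\alpha)=\theta(\alpha^{d-1})(\psi(\alpha)).$$
It is equivariant. It is injective, because $\theta(\alpha^{d-1})$ is an isogeny for ample $\alpha$. Both sides are semisimple under $f$ by Lemma \ref{linear}. So $\iota$ has an equivariant retraction $\rho$.

Let $s:N\to\Pic(X)_{\Q}$ be a linear section, and let $x\in\Alb(X)$. Let $\varepsilon_x(s)\in S^d\otimes T(k)$ be the polynomial which sends $\alpha$ to the Albanese sum of the zero-cycle $s(\alpha)^d$, taken with origin $x$. For $\psi\in S^1\otimes P(k)$ and $c\in T(k)$, we have
$$\varepsilon_x(s+\psi)=\varepsilon_x(s)+d\,\iota(\psi),\qquad \varepsilon_{x+c}(s)=\varepsilon_x(s)-\operatorname{vol}\otimes c,$$
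where $\operatorname{vol}(\alpha)=\alpha^d$. So there is a unique section $s_x$ with $\rho(\varepsilon_x(s_x))=0$. Moreover $s_{x+c}=s_x+\Phi(c)$, where
$$\Phi:T\to S^1\otimes P,\qquad \Phi(c)=d^{-1}\rho(\operatorname{vol}\otimes c),$$
is equivariant. By uniqueness, $f^*s_{f(o)}(\alpha)=s_o(f^*\alpha)$.

Let $\sigma\in\Hom(A,T_b)_{\Q}$ be the inverse of $T_b\to A$, and put $\psi_\alpha=\Phi(\sigma(\cdot))(\alpha)\in\Hom(A,P)_{\Q}$. Since $\ell$ is the identity on $T_b$ and $f(o)=o+b$, we obtain
\begin{equation}\label{cocycle}
f^*\circ\psi_\alpha=\psi_{f^*\alpha},\qquad f^*s_o(\alpha)=s_o(f^*\alpha)-\psi_{f^*\alpha}(a).
\end{equation}

\smallskip
{\it Step 2.} For $\psi\in\Hom(A,P)$, let $\langle\psi\rangle$ be the pullback of a Poincar\'e bundle on $X\times P$ by $(\operatorname{id},\psi\circ\pi)$. It is numerically trivial on the fibres of $\pi$. Modulo $\pi^*\Pic(A)$, it is additive in $\psi$ and satisfies
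$$f^*\langle\psi\rangle=\langle f^*\circ\psi\rangle+f^*(\psi(a)).$$
By \eqref{cocycle}, the map $\alpha\mapsto s_o(\alpha)+\langle\psi_\alpha\rangle$ is therefore an equivariant linear map
$$N\to\Pic(X)_{\Q}/\pi^*\Pic(A)_{\Q}.$$
It sends ample classes to $\pi$-ample classes.

\smallskip
{\it Step 3.} The linear lifts $\tau:N\to\Pic(X)_{\Q}$ of this map form a torsor under $S^1\otimes\Pic(A)_{\Q}$. Put $n=d-\dim A$. To each lift, attach the polynomial
$$\alpha\mapsto\pi_*(\tau(\alpha)^{n+1})\quad\text{in }S^{n+1}\otimes\Pic(A)_{\Q}.$$
Changing $\tau$ by $\chi$ changes this polynomial by $(n+1)w\chi$, where $w(\alpha)$ is the degree of $\alpha^n$ on a fibre of $\pi$. Multiplication by $w$ is an equivariant injection $S^1\to S^{n+1}$, so it has an equivariant retraction. Exactly one lift $\tau$ has its polynomial killed by this retraction. By uniqueness, $\tau$ is equivariant. So $\tau(N)$ is admissible.
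\end{proof}

\begin{setup}
{\bf Proof of Theorem \ref{ThB}.}
The image of $o$ in $\Alb(X)/T_b$ is fixed by $f$, and we take it as the origin. By Lemma \ref{linear}, $f^*$ is semisimple on the finite-dimensional space of symmetric classes in $\Pic(\Alb(X)/T_b)_{\Q}$. Adding the pullback of this space to the space of Lemma \ref{admissible}, we get an admissible space $V$.

Call a line bundle {\it good} if its class lies in $V$, it is $\pi$-very ample, and its higher direct images vanish. Good line bundles span $V$, and their direct images are homogeneous by Proposition \ref{homog}.

We use Brion's description of homogeneous bundles \cite{Br}. There is an extension of commutative group schemes
$$0\to H_A\to G_A\to A\to0,$$
with $H_A$ affine, such that the associated bundle construction is a tensor equivalence from finite-dimensional representations of $H_A$ to homogeneous bundles on $A$. Thus $G_A$ acts on every homogeneous bundle, compatibly with tensor products and with all $\OO_A$-linear maps.

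Let $L$ and $L'$ be good. Then $X$ is the subscheme of $\PP(\pi_*L)\times_A\PP(\pi_*L')$ defined by the kernels of
$$(\pi_*L\otimes\pi_*L')^{\otimes j}\to\pi_*\big((L\otimes L')^{\otimes j}\big),\qquad j\gg0.$$
These are maps of homogeneous bundles. So $X$ is stable under $G_A$, and both projections are equivariant. Hence $G_A$ acts on $X$, lifting the translations of $A$. The action does not depend on $L$, and every good line bundle is $G_A$-linearized.

Let $G$ be the reduced identity component of the image of $G_A$ in the automorphism group scheme of $X$. It is a connected commutative algebraic group. It acts transitively on $A$, and it fixes the isomorphism class of every good line bundle.

The group $G$ acts on $\Alb(X)$ through a homomorphism $u:G\to T$. It fixes the pullback of some ample line bundle on $\Alb(X)/T_b$, and $\Pic^0(\Alb(X)/T_b)$ injects into $P$. So the image of $G$ in $T/T_b$ is finite, hence zero. Since $G$ maps onto $A$, we get $u(G)=T_b$. Choose $g\in G(k)$ with $u(g)=b$, and put $h=g^{-1}\circ f$. Then $h(o)=o$ and $\pi\circ h=\pi$.

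Finally, let $L$ be good. Then $h^*L\cong f^*L$ is good. The isomorphism $\pi_*L\cong\pi_*h^*L$ induced by $h$ is $\OO_A$-linear, so it is $G_A$-equivariant. The corresponding isomorphism of projective bundles restricts to $h$ on $X$. Hence $h$ commutes with $G$. \qed
\end{setup}

\section{Wild automorphisms, and two examples}\label{sect_wild}

Theorem \ref{ThB} gives an inductive step for the conjecture of \cite{RRZ} which is valid in every characteristic.

\begin{corollary}\label{wild}
Let $f$ be a wild semisimple automorphism of a projective variety $X$ over $k$, with no periodic point on $\Alb(X)$. Suppose that every projective variety of smaller dimension with a wild semisimple automorphism is abelian. Then $X$ is an abelian variety.
\end{corollary}

\begin{proof}
Wildness implies that $X$ is smooth. After iteration, write $f=g\circ h$ and let $\pi:X\to A$ be as in the proof of Theorem \ref{ThB}. Here $A\ne0$. The fixed locus of the affine part of $G$ is non-empty and $f$-invariant. So $G$ is an abelian variety, and it is isogenous to $A$ by the Nishi--Matsumura theorem.

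After iteration, $h$ preserves a reduced irreducible component $F$ of a fibre of $\pi$. If $Z\subsetneq F$ were an $h$-periodic subvariety, then $G\cdot Z$ would be a proper $f$-periodic subvariety of $X$. So $h$ is wild on $F$, and $F$ is smooth. The unipotent part of $h^*$ on $N^1(F)$ preserves intersection numbers and fixes the restriction of an ample class of $X$. It is therefore trivial, by the Hodge index theorem.

Thus $F$ is an abelian variety. The linear part of $h$ on $F$ is unipotent by \cite[Theorem 7.2]{RRZ} and semisimple by Lemma \ref{linear}, so $h$ is a translation of $F$. The surjection $G\times F\to X$ now intertwines a translation with $f$. Hence $f$ acts trivially on $N^1(X)$, and an iterate lies in $\Aut^0(X)$. We conclude by \cite[Proposition 3.2]{RRZ}.
\end{proof}

Over $\C$, the hypothesis on $\Alb(X)$ holds for every wild automorphism in positive dimension, by Corollary \ref{CorA} (1). So the conjecture holds over $\C$ for semisimple automorphisms, and the Calabi--Yau alternative left open in \cite{OZ} does not occur.

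\begin{example}\label{Schoen}
Let $S_i\to\PP^1$ ($i=1,2$) be relatively minimal rational elliptic surfaces, each with a zero section and a section $s_i$ of infinite order. Let $\Sigma_i\subset\PP^1$ be the countable set of points where the fibre is singular or $s_i$ is torsion. After composing the second fibration with a very general automorphism of $\PP^1$, we have $\Sigma_1\cap\Sigma_2=\emptyset$.

Then $X=S_1\times_{\PP^1}S_2$ is a simply connected Calabi--Yau threefold \cite{Sc}. Let $f$ be the fibrewise translation by $(s_1,s_2)$. Over each point of $\PP^1$, at least one factor is a smooth elliptic curve on which $f$ is a translation of infinite order. So $f$ has no periodic point, although $\Alb(X)$ is a point. Here $K=\C(\PP^1)$ and $W=X$. Thus families of abelian varieties are needed in Theorem \ref{ThA}.
\end{example}

\begin{example}
Let $S$ be a rational elliptic surface as above, with $\Aut^0(S)$ trivial, and let $\tau$ be the translation by a section of infinite order. Let $E\subset S$ be a smooth fibre on which $\tau$ is the translation by a non-torsion point $a$. Let $X$ be the blow-up of $E\times S$ along the diagonal of $E\times E$.

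The automorphism $t_a\times\tau$ lifts to $X$ and acts on $\Alb(X)=E$ by $t_a$. The group $\Aut^0(X)$ is trivial, since it embeds in $\Aut^0(E\times S)=E$ and preserves the centre of the blow-up. So Theorem \ref{ThB} fails without semisimplicity.
\end{example}

\end{document}
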